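\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\er}{\hfill$\Diamond$}

\title{A short proof of the classification of infinite staircases\\ for Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

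\begin{document}
\maketitle

\begin{abstract}
The ellipsoid embedding function of the Hirzebruch surface $H_b$, the blowup of the complex projective plane with weight $b$, records which symplectic ellipsoids fit into $H_b$. Completing a series of five papers, Magill, Pires, and Weiler showed that $1/3$ is the only rational $b\in(0,1)$ for which this function has an infinite staircase, and they gave a necessary and sufficient condition for a staircase when $b$ is arbitrary.

We give a short proof of both theorems, and of their formula for the function at $b=1/3$, without using any result of that series. The proof does not enumerate the obstructions, and it needs no mutations, continued fractions, or Cremona moves. A nodal anticanonical curve shows that the obstructions below the accumulation point satisfy two Diophantine equations. For rational $b\neq1/3$ the solutions are too sparse to form a staircase at an irrational point, and a pencil of curves rules out a staircase at a rational point.
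\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

For $z\geq1$, consider the \textbf{ellipsoid}
\[
E(1,z):=\left\{(\zeta_1,\zeta_2)\in\C^2\,\middle|\,\pi|\zeta_1|^2+\pi|\zeta_2|^2/z<1\right\},
\]
and for $b\in[0,1)$ let $H_b:=\CP^2(1)\#\overline{\CP}{}^2(b)$. The \textbf{ellipsoid embedding function} $c_b(z)$ is the infimum of the factors $\lambda$ such that $E(1,z)$ embeds symplectically into $H_b$ with its form multiplied by $\lambda$. Comparing volumes gives
\[
c_b(z)\geq\vol_b(z):=\sqrt{\frac{z}{1-b^2}}.
\]
The function $c_b$ has an \textbf{infinite staircase} if it has infinitely many nonsmooth points. McDuff and Schlenk \cite{MSch} found the first example, at $b=0$. Cristofaro-Gardiner, Holm, Mandini, and Pires \cite{CGHMP} found another at $b=1/3$. They also showed that a staircase can only accumulate at the \textbf{accumulation point} $\acc(b)$, the solution $z>1$ of
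\begin{equation}\label{eq:acc}
\frac{(z+1)^2}{z}=\frac{(3-b)^2}{1-b^2}=8+\frac{(3b-1)^2}{1-b^2}.
\end{equation}
Thus $\acc(b)\geq\acc(1/3)=3+2\sqrt2$. The \textbf{staircase obstruction} is
\[
O(b):=c_b(\acc(b))-\vol_b(\acc(b)),
\]
and $b$ is \textbf{blocked} if $O(b)>0$.

This paper gives new proofs of the three main theorems of Magill, Pires, and Weiler \cite[Theorems~1.1.1--1.1.3]{MPW}. The first settles a conjecture of \cite{CGHMP} for the family $H_b$.

\begin{thm}\label{thm:rational}
Let $b\in(0,1)$ be rational. Then $c_b$ has an infinite staircase exactly when $b=1/3$.
\end{thm}

\begin{thm}\label{thm:criterion}
Let $b\in[0,1)$. Then $c_b$ has an infinite staircase exactly when $O(b)=0$ and $\acc(b)$ is irrational.
\end{thm}

\begin{thm}\label{thm:third}
On the interval $[3+2\sqrt2,6]$ we have $c_{1/3}(z)=3(z+1)/8$. In particular, the nonsmooth points of $c_{1/3}$ do not accumulate at $\acc(1/3)$ from the right.
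\end{thm}

The value $b=0$ must be left out of Theorem~\ref{thm:rational} because of the McDuff--Schlenk staircase. That staircase accumulates on the volume curve at $\acc(0)=(7+3\sqrt5)/2$, so Theorem~\ref{thm:criterion} holds for $b=0$. \emph{From now on we assume $0<b<1$.}

\subsection{Proofs of Theorems \ref{thm:rational} and \ref{thm:criterion}}

We quote two general results about symplectic embeddings. One is the formula \eqref{eq:ech} for $c_b$ in terms of ECH capacities. The other is the following.

\begin{thm}[{\cite[Proposition~2.1, Theorem~1.13]{CGHMP}}]\label{thm:acc}
The function $c_b$ is continuous. If it has an infinite staircase, then $O(b)=0$ and its nonsmooth points accumulate at $\acc(b)$.
\end{thm}

Our work consists in proving the next three statements, in Sections~\ref{s:blocked}, \ref{s:ratacc}, and \ref{s:exist} respectively. Throughout, ``linear'' allows a constant term.

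\begin{thm}\label{thm:A}
If $b\neq1/3$ is rational and $\acc(b)$ is irrational, then $O(b)>0$.
\end{thm}

\begin{thm}\label{thm:B}
If $O(b)=0$ and $a=\acc(b)$ is rational, then $c_b$ is linear on $[a-\eps,a]$ and on $[a,a+\eps]$ for some $\eps>0$.
\end{thm}

\begin{thm}\label{thm:C}
If $O(b)=0$ and $\acc(b)$ is irrational, then $c_b$ fails to be differentiable at infinitely many points.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $c_b$ has an infinite staircase, then $O(b)=0$ by Theorem~\ref{thm:acc}. Since the nonsmooth points accumulate at $\acc(b)$, this number is irrational by Theorem~\ref{thm:B}. The converse is Theorem~\ref{thm:C}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
By Theorems~\ref{thm:criterion} and \ref{thm:A}, no rational $b\neq1/3$ has an infinite staircase. For $b=1/3$ the accumulation point is irrational, and $O(1/3)=0$ by Theorem~\ref{thm:third}, which is proved in Section~\ref{ss:nodal}. So Theorem~\ref{thm:C} applies.
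\end{proof}

For rational $b$, Theorem~\ref{thm:C} takes only a few lines (Remark~\ref{rmk:easyC}). The proof of Theorem~\ref{thm:rational} is therefore complete without Section~\ref{s:exist}.

\subsection{Earlier work}

The proof in \cite{MPW} builds on \cite{BHM,MM,MMW,Ma1}. Those papers construct all the classes that block some $b$, organize them by mutations and symmetries, and use almost toric fibrations to show that the list is complete. Theorem~\ref{thm:C} is first obtained in \cite{MMW} from this description. In \cite{MPW}, Theorem~\ref{thm:A} follows by tracking continued fractions under mutation. Theorem~\ref{thm:B} requires in addition a Cremona reduction for each member of an infinite sequence of $b$-values, and Theorem~\ref{thm:third} is proved using ``ghost stairs.'' Magill \cite{Ma2,Ma3} has since related the classification to almost toric diagrams, taking it as an input. We know of no other proof. We use none of these results, and we do not recover their explicit description of the set of blocked $b$-values.

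Several of our tools come from elsewhere. Dumnicki, Harbourne, K\"uronya, Ro\'e, and Szemberg \cite{DHKRS}, building on Orevkov \cite{Or}, used monomial valuations at the node of a cubic to compute an algebraic counterpart of $c_0$. Sections~\ref{ss:val} and \ref{ss:nodal} adapt their point of view to $H_b$. McDuff and Siegel \cite{MSi1,MSi2} related staircase steps to algebraic curves with a cusp at the node of an anticanonical divisor. Evans \cite{Ev} used the nodal cubic to construct the embeddings just beyond $\acc(0)$, and our proof of Theorem~\ref{thm:third} is the analogue for $b=1/3$. The link between ECH capacities and counting sections is developed by Wormleighton \cite{Wo}. Lemma~\ref{lem:count}(i) is a special case of a result of Cristofaro-Gardiner, Magill, and McDuff \cite{CGMM}. Section~\ref{s:exist} follows the strategy of \cite{BHM,MM}, which is to produce a sequence of steps and then exclude a class that ``overshadows'' them, and it borrows the shift map of \cite{MM}.

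To our knowledge, the covering argument of Section~\ref{s:blocked} and the pencil argument of Section~\ref{s:ratacc} are new. They are what makes a list of the obstructions unnecessary.

\subsection{Future directions}

It is natural to try the argument of Section~\ref{s:blocked} on the conjecture of \cite{CGHMP} for further blowups of $\CP^2$. One step that would need replacing is our use of the fact that a class orthogonal to both the symplectic class and the canonical class must vanish. We make no claims about those targets here.

\subsection{Outline of the paper}

Section~\ref{s:curves} shows that below the accumulation point every obstruction comes from a ``perfect'' curve, and that every irrational $z$ there is obstructed. It also contains the proof of Theorem~\ref{thm:third}. Section~\ref{s:blocked} shows that, under the hypotheses of Theorem~\ref{thm:A}, the intervals obstructed by perfect curves would leave gaps if $b$ were not blocked. Section~\ref{s:ratacc} treats rational accumulation points, and Section~\ref{s:exist} produces the staircases.

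\section{Which curves obstruct an embedding into $H_b$?}\label{s:curves}

\subsection{Review of the capacity formula}

Let $X$ be the complex blowup of $\CP^2$ at a point. We write $(d,m)$ for the class $dL-mE\in H_2(X)$, where $L$ is a line and $E$ is the exceptional curve, so that $(d,m)\cdot(d',m')=dd'-mm'$. The symplectic class and the anticanonical class are
\[
\om=(1,b)\quad\text{and}\quad D=(3,1).
\]
We use the same letter for a divisor and its class. The class $\om$ is positive on every curve, and every class $C=(d,m)$ satisfies
\begin{equation}\label{eq:hodge}
(\om\cdot C)^2-\om^2C^2=(bd-m)^2\geq0.
\end{equation}

Call a nonzero integral class $C=(d,m)$ \textbf{admissible} if $d\geq m\geq0$, and put
\[
k(C):=\tfrac12(C^2+D\cdot C).
\]
Give the point $(i,j)\in\Z_{\geq0}^2$ the \textbf{weight} $i+jz$. List all weights in nondecreasing order, with repetitions, and let $N_C(z)$ be the $(k(C)+1)$st entry. Then
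\begin{equation}\label{eq:ech}
c_b(z)=\sup_{C\text{ admissible}}\frac{N_C(z)}{\om\cdot C}.
\end{equation}
This is the sharpness of ECH capacities for our problem. Indeed, $H_b$ may be replaced by the convex toric domain with the same moment polygon \cite[Theorem~1.4]{CGHMP}, and ECH capacities are sharp for embeddings of ellipsoids into such a domain \cite[Theorem~1.2]{CG}. The capacities of $E(1,z)$, indexed from zero, form the list above \cite{Hu}. For $k\geq1$, the $k$th capacity of the domain is the least $\om\cdot C$ with $C$ admissible and $k(C)\geq k$ \cite[Appendix~A]{CG}.

\begin{remark}\label{rmk:finite}
At most $k(C)$ lattice points have weight less than $N_C(z)$. The unit squares based at these points cover a triangle of area $N_C(z)^2/(2z)$, so $N_C(z)^2\leq2zk(C)$. By \eqref{eq:hodge} and $\om\cdot C\geq(1-b)d$, it follows that
\[
\frac{N_C(z)}{\om\cdot C}\leq\vol_b(z)\bigl(1+O(1/d)\bigr).
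\]
Hence only finitely many classes matter in \eqref{eq:ech} near a point where $c_b>\vol_b$, and $c_b$ is piecewise linear there.\er
\end{remark}

\subsection{Upper bounds from curves}\label{ss:val}

A \textbf{curve} will always be a reduced and irreducible algebraic curve in $X$. Fix a point $o\in X$ and local holomorphic coordinates $(x,y)$ centered at $o$. For a nonzero effective divisor $G$ and $z>0$, let $\nu_z(G)$ be the least weight $i+jz$ of a monomial $x^iy^j$ in a local equation of $G$, and define
\[
\mu_G(z):=\frac{\nu_z(G)}{\om\cdot G}.
\]
This function is continuous and has finitely many linear pieces. Since $\nu_z$ is additive, $\mu_G$ is a weighted average of the functions $\mu_{G'}$ of the components $G'$ of $G$.

\begin{lemma}\label{lem:upper}
For any choice of $o$ and $(x,y)$, the following hold.
\begin{itemize}
\item[{\rm(i)}] We have $c_b(z)\leq\sup\mu_G(z)$, where $G$ runs over all curves.
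\item[{\rm(ii)}] If effective divisors $G,G'$ have no common component, then $\nu_z(G)\nu_z(G')\leq z\,G\cdot G'$ for all $z>0$.
\item[{\rm(iii)}] If $G$ is an effective divisor whose class is proportional to $\om$, and $\mu_G(z)\geq\vol_b(z)$, then $c_b(z)\leq\max\mu_{G'}(z)$, where $G'$ runs over the components of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The sections of an admissible class $C=(d,m)$ are the ternary forms of degree $d$ that vanish to order $m$ at the blown-up point. They form a space of dimension at least $\binom{d+2}2-\binom{m+1}2=k(C)+1$. So some nonzero section contains no monomial of weight less than $N_C(z)$. Some component $G$ of its divisor then has $\mu_G(z)\geq N_C(z)/(\om\cdot C)$, and we apply \eqref{eq:ech}.

(ii) By continuity we may take $z=p/q$. The substitution $(x,y)\mapsto(x^q,y^p)$ multiplies the local intersection number by $pq$, and it produces germs of multiplicities $q\nu_z(G)$ and $q\nu_z(G')$. Hence $q^2\nu_z(G)\nu_z(G')\leq pq\,G\cdot G'$.

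(iii) If the curve $G'$ is not a component of $G$, then (ii) gives $\mu_G(z)\mu_{G'}(z)\leq z/\om^2=\vol_b(z)^2$, and so $\mu_{G'}(z)\leq\mu_G(z)$. The supremum in (i) is therefore attained by a component of $G$.
\end{proof}

\subsection{The nodal anticanonical curve}\label{ss:nodal}

Represent $D$ by the proper transform of a nodal cubic that passes smoothly through the blown-up point. From now on $o$ is the node, and the coordinates are chosen so that $D=\{xy=0\}$ near $o$. Then $\mu_D(z)=(z+1)/(3-b)$. By \eqref{eq:acc}, for $z\geq1$,
\begin{equation}\label{eq:sign}
\mu_D(z)-\vol_b(z)\ \text{ has the same sign as }\ z-\acc(b).
\end{equation}

\begin{definition}
A triple $(C,p,q)$, with $C$ admissible and $p,q$ positive integers, is \textbf{quasi-perfect} if
\begin{equation}\label{eq:dioph}
D\cdot C=p+q\quad\text{and}\quad C^2=pq-1.
\end{equation}
A curve $G$ is \textbf{perfect of type $(p,q)$} if $(G,p,q)$ is quasi-perfect and $\nu_z(G)=\min(p,qz)$ for all $z>0$.
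\end{definition}

The equations \eqref{eq:dioph} are those of the quasi-perfect classes of \cite{BHM}, but we do not require $p>q$ or $\gcd(p,q)=1$.

\begin{prop}\label{prop:perfect}
If a curve $G\neq D$ satisfies $\mu_G(z)>\vol_b(z)$ for some $z$, then $G$ is perfect.
\end{prop}

\begin{proof}
The curve $G$ passes through $o$ and contains neither branch of $D$. So its Newton diagram at $o$ joins points $(p,0)$ and $(0,q)$, and $p+q\leq D\cdot G$. Let $S\in\frac12\Z$ be the area under the diagram. This region contains the triangle $i+jz\leq\nu_z(G)$, so the hypothesis and \eqref{eq:hodge} give
\[
2S\geq\frac{\nu_z(G)^2}{z}>\frac{(\om\cdot G)^2}{\om^2}\geq G^2.
\]
Let $M$, $\delta_o$, and $r$ be the Milnor number, delta invariant, and number of branches of $G$ at $o$. We use Kouchnirenko's inequality \cite[Th\'eor\`eme~I]{Ko}, Milnor's formula \cite[Theorem~10.5]{Mi}, and the genus formula:
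\[
2S-p-q+1\leq M,\qquad M=2\delta_o-r+1,\qquad 2\delta_o\leq G^2-D\cdot G+2.
\]
Together these give
\[
1\leq2S-G^2\leq2-r-(D\cdot G-p-q).
\]
Hence $r=1$, $D\cdot G=p+q$, and $G^2=2S-1$. The Newton diagram of a single branch is a single segment, so $2S=pq$ and $\nu_z(G)=\min(p,qz)$ for all $z$. Finally, $G^2\geq0$, so $G$ meets $E$ and $L-E$ nonnegatively and is admissible.
\end{proof}

The next lemma gives the matching lower bounds.

\begin{lemma}\label{lem:lower}
\begin{itemize}
\item[{\rm(i)}] If $(C,p,q)$ is quasi-perfect, then $N_C(z)\geq\min(p,qz)$. In particular, $c_b\geq\mu_G$ for every perfect curve $G$.
\item[{\rm(ii)}] We have $c_b\geq\mu_D$ on $[5,6]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A point of weight less than $\min(p,qz)$ satisfies $i/p+j/q<1$. By the central symmetry of the rectangle $[0,p]\times[0,q]$, there are at most $\frac12\bigl((p+1)(q+1)-2\bigr)=k(C)$ such points.

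(ii) Here $k(D)=8$, and the weights less than $z+1$ are among the eight entries $0,1,\dots,6,z$.
\end{proof}

\begin{corollary}\label{cor:local}
Near any point where $c_b>\max(\vol_b,\mu_D)$, the function $c_b$ is the maximum of finitely many functions $\mu_G$ with $G$ perfect.
\end{corollary}

\begin{proof}
Near such a point, Lemma~\ref{lem:upper}(i), Proposition~\ref{prop:perfect}, and Lemma~\ref{lem:lower}(i) show that $c_b$ is the supremum of the $\mu_G$ with $G$ perfect. Since $\mu_G\leq N_G/(\om\cdot G)$, only finitely many classes matter by Remark~\ref{rmk:finite}. Each class determines $\{p,q\}$ by \eqref{eq:dioph}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
For $b=1/3$ the curve $D$ has class $3\om$. By \eqref{eq:sign} and Lemma~\ref{lem:upper}(iii), we have $c_{1/3}(z)\leq\mu_D(z)=3(z+1)/8$ for $z\geq3+2\sqrt2$. Lemma~\ref{lem:lower}(ii) is the reverse inequality.
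\end{proof}

\subsection{Counting lattice points}

\begin{lemma}\label{lem:count}
Suppose that $1\leq z\leq\acc(b)$ and $c_b(z)=\vol_b(z)$, and set $W=\vol_b(z)\,\om$.
\begin{itemize}
\item[{\rm(i)}] If $z$ is irrational, then $z=\acc(b)$.
\item[{\rm(ii)}] If $z=\acc(b)=P/Q$ in lowest terms, then the class $2QW$ is integral.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C=(d,m)$ run through any sequence of integral classes with $d\to\infty$ and $m-bd$ bounded. These classes are eventually admissible. Put $h=W\cdot C$. Since $W^2=z$, the class $C-(h/z)W$ is bounded and orthogonal to $W$, so
\[
2k(C)=\frac{h^2}z+\frac hz\,D\cdot W+O(1).
\]
Let $\psi(\xi)=\xi-\lfloor\xi\rfloor-\frac12$ and $\Psi(h)=\sum_{0\leq j\leq h/z}\psi(h-jz)$. Twice the number of lattice points of weight at most $h$ is
\[
2\sum_{0\leq j\leq h/z}\bigl(\lfloor h-jz\rfloor+1\bigr)=\frac{h^2}z+\frac hz(z+1)-2\Psi(h)+O(1).
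\]
By \eqref{eq:ech} we have $N_C(z)\leq h$, so there are more than $k(C)$ such points. Therefore
\begin{equation}\label{eq:saw}
2\Psi(h)\leq\frac hz(3-b)\bigl(\mu_D(z)-\vol_b(z)\bigr)+O(1).
\end{equation}

If $z$ is irrational, then $\Psi(h)=o(h)$, because the multiples of $z$ are equidistributed modulo $1$. So $\mu_D(z)\geq\vol_b(z)$, and (i) follows from \eqref{eq:sign}.

In case (ii), any $Q$ consecutive terms of $\Psi(h)$ add up to $\psi(Qh)$, so $\Psi(h)=(h/P)\psi(Qh)+O(1)$. The right side of \eqref{eq:saw} is bounded, so $Qh$ cannot converge modulo $1$ to a point of $(\frac12,1)$. Choose the sequence so that $Qh$ converges in $\R/\Z$. By adding a fixed class to all its terms, we can move the limit by any element of the subgroup $\Gamma\subset\R/\Z$ formed by the products of $QW$ with integral classes. If $\Gamma$ had three or more elements, each of its cosets would meet $(\frac12,1)$. Hence $\Gamma\subset\{0,\frac12\}$, which is (ii).
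\end{proof}

For a perfect curve $G$, define its \textbf{obstructed interval} to be the open interval
\[
I_G:=\{z>0\mid\mu_G(z)>\vol_b(z)\},
\]
which may be empty. Lemma~\ref{lem:count}(i), Corollary~\ref{cor:local}, and \eqref{eq:sign} give the following.

\begin{corollary}\label{cor:cover}
Every irrational $z\in[1,\acc(b))$ lies in $I_G$ for some perfect curve $G$.\qed
\end{corollary}

\section{Rational $b\neq1/3$ with irrational accumulation point are blocked}\label{s:blocked}

If such a $b$ were not blocked, the obstructed intervals would cover almost all of $[1,\acc(b))$ while avoiding $\acc(b)$. We show that there are not enough of them. Curves whose class is not proportional to $\om$ cover a negligible proportion near $\acc(b)$, and the intervals of the remaining curves are too far apart.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $O(b)=0$, and put $a=\acc(b)$. Let $\Omega$ be the primitive integral class that is a positive multiple of $\om$, and let $V=\Omega^2$. Since $0<b<1$, we have $V\geq3$. Set $u=\sqrt{Va}$ and $v=\sqrt{V/a}$. By \eqref{eq:acc},
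\[
uv=V,\qquad u+v=D\cdot\Omega,\qquad u/v=a.
\]
The number $u$ is irrational because $a=u^2/V$ is.

For a perfect curve $G$ of type $(p,q)$, write its class as $s\Omega+G^\perp$ with $\Omega\cdot G^\perp=0$, so that $s=\Omega\cdot G/V>0$. In the variable $w=\sqrt{Vz}$, the inequality $\mu_G(z)>\vol_b(z)$ reads $\min(p,qw^2/V)>sw$. Thus $a$ corresponds to $u$, and $I_G$ corresponds to
\[
J=\left(\frac{sV}q,\ \frac ps\right).
\]
No $J$ contains $u$, by Lemma~\ref{lem:lower}(i). We keep only the triples $(G,p,q)$, with $G$ now regarded as a class, for which $J$ is nonempty and lies to the left of $u$. By Corollary~\ref{cor:cover}, their intervals cover all but countably many points of $[\sqrt V,u)$. For such a triple put
\[
\theta=u-\frac ps>0,\qquad e=pq-s^2V=1+(G^\perp)^2\in(0,1],\qquad\kappa=D\cdot G^\perp.
\]
The class $VG^\perp$ is integral and lies on the negative definite line $\Omega^\perp$. As $e>0$, there are only finitely many possibilities for $G^\perp$. Consequently only finitely many triples have $s$ below a given bound, and so $s\to\infty$ as $\theta\to0$. From $p+q=s(u+v)+\kappa$ we get $q/s=v+\theta+\kappa/s$. Multiplying by $p/s=u-\theta$ gives
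\begin{equation}\label{eq:key}
\theta(u-v-\theta)+(u-\theta)\frac\kappa s=\frac e{s^2}.
\end{equation}

\medskip
\noindent\textbf{Claim 1:} \emph{The intervals with $G^\perp\neq0$ and $\theta<\delta$ have total length $o(\delta)$ as $\delta\to0$.}

\smallskip
We may fix $G^\perp\neq0$ and assume that it occurs with arbitrarily small $\theta$. Since $b\neq1/3$, the classes $D$ and $\Omega$ span $H_2(X;\Q)$, so $\kappa\neq0$. By \eqref{eq:key}, as $\theta\to0$,
\[
su-p=s\theta\longrightarrow\ell:=-\frac{u\kappa}{u-v}.
\]
This limit is nonzero, hence positive. So for small $\delta$, the triples with $\theta<\delta$ have $s>\ell/(2\delta)$, and any two of them satisfy $(s-s')u-(p-p')=o(1)$ as $\delta\to0$. Here $s-s'$ is an integer, because $\Omega$ is primitive. It is nonzero for distinct triples, since $s=s'$ would force $p=p'$. As $u$ is irrational, it follows that $|s-s'|\geq R(\delta)$, where $R(\delta)\to\infty$ as $\delta\to0$.

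The length of $J$ is $e/(sq)$, which is less than $u/(Vs^2)$ because $sV/q<u$. The total length is therefore at most
\[
\frac uV\sum_{n\geq0}\left(\frac\ell{2\delta}+nR(\delta)\right)^{-2}=O\left(\delta^2+\frac\delta{R(\delta)}\right)=o(\delta).
\]

\medskip
\noindent\textbf{Claim 2:} \emph{There are arbitrarily small $\delta>0$ such that $(u-\delta,u-\delta/2)$ meets no interval with $G^\perp=0$.}

\smallskip
When $G^\perp=0$, the number $s$ is an integer, $\kappa=0$, and $e=1$. The left endpoint of $J$ is then $V/(v+\theta)=u-u\theta/(v+\theta)$, so
\[
J\subset(u-a\theta,\ u-\theta).
\]
Consider two such triples with $\theta'<\theta<u-v$. By \eqref{eq:key},
\[
\theta>\theta-\theta'=\frac{p'}{s'}-\frac ps\geq\frac1{ss'}\geq(u-v-\theta)\sqrt{\theta\theta'}.
\]
Now $(u-v)^2=Va(1-1/a)^2>2a$, since $V\geq3$ and $(1-1/a)^2\geq12-8\sqrt2>2/3$. So if $\theta$ is small, then $a\theta'<\theta/2$.

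If triples with $G^\perp=0$ occur with arbitrarily small $\theta$, let $\delta$ be one of these small values. The intervals with $\theta\geq\delta$ lie to the left of $u-\delta$, and those with $\theta<\delta$ lie to the right of $u-\delta/2$. Otherwise, any small $\delta$ will do. This proves Claim 2.

\medskip
For $\delta$ as in Claim 2, almost all of $(u-\delta,u-\delta/2)$ must be covered by intervals with $G^\perp\neq0$ and $\theta<\delta$. This contradicts Claim 1.
\end{proof}

\section{No staircase accumulates at a rational point}\label{s:ratacc}

In this section and the next we assume that $O(b)=0$. We write
\[
a=\acc(b),\qquad W=\vol_b(a)\,\om,\qquad\text{so that}\qquad W^2=a,\qquad D\cdot W=a+1.
\]

\subsection{Last steps}

A perfect curve $G$ of type $(p,q)$ is a \textbf{last step} if $p/q<a$ and $W\cdot G=p$. This says that the horizontal part of the graph of $\mu_G$ meets the volume curve at $z=a$.

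\begin{lemma}\label{lem:last}
If $c_b$ is differentiable on some interval $(a-\eps,a)$, then there is a last step.
\end{lemma}

\begin{proof}
Choose an irrational $z_1$ in this interval, so that $c_b(z_1)>\vol_b(z_1)$ by Lemma~\ref{lem:count}(i). Let $z_2\leq a$ be the first point after $z_1$ at which $c_b=\vol_b$. By Corollary~\ref{cor:local} and differentiability, $c_b$ is linear on $[z_1,z_2]$ and agrees on a subinterval with $\mu_G$, for a perfect curve $G$ of some type $(p,q)$. The ratio $z/\vol_b(z)$ is increasing, so this linear function cannot be $qz/(\om\cdot G)$. It is therefore the constant $p/(\om\cdot G)$, and $p/q<z_2$.

If $z_2<a$, then $c_b-\vol_b$ is differentiable at $z_2$ and has a minimum there. This is impossible, because its left derivative there is negative. So $z_2=a$ and $G$ is a last step.
\end{proof}

\begin{remark}\label{rmk:easyC}
Suppose that $b$ is rational and that a last step exists. Then $W\cdot G=p$ shows that $W$ is a rational class, so $a=W^2$ is rational. Thus Lemma~\ref{lem:last} already proves Theorem~\ref{thm:C} for rational $b$.\er
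\end{remark}

\begin{lemma}\label{lem:rho}
Let $G=(d,m)$ be a last step of type $(p,q)$, and let $t=|d-3m|$, so that
\begin{equation}\label{eq:t}
t^2=(p+q)^2-8(pq-1).
\end{equation}
Then $pq>1$, and $D,G$ form a basis of $H_2(X;\Q)$. If $W=\alpha D+\beta G$, then $0<\alpha<1$, and $\rho:=\alpha/(1-\alpha)$ satisfies
\begin{equation}\label{eq:rho}
\rho+\frac1\rho=t^2-2\qquad\text{and}\qquad a=\frac{p^2-\rho}{pq-1}.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:t} follows from \eqref{eq:dioph}. If $d=3m$, then $p+q=8m$ and $pq=8m^2+1$, so $q^2\equiv-1\pmod8$, which is impossible. Hence $D,G$ form a basis. Pairing $W$ with $G$, $D$, and $W$ gives
\[
p=\alpha(p+q)+\beta(pq-1),\qquad a+1=8\alpha+\beta(p+q),\qquad a=\alpha(a+1)+\beta p.
\]
Rewrite the first equation, and eliminate $a$ from the other two:
\[
\beta(pq-1)=(1-\alpha)p-\alpha q,\qquad\beta\bigl(\alpha p-(1-\alpha)q\bigr)=8\alpha(1-\alpha)-1.
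\]
These are incompatible if $p=q=1$. Eliminating $\beta$ from them gives
\[
(p+q)^2\alpha(1-\alpha)-pq=(pq-1)\bigl(8\alpha(1-\alpha)-1\bigr),
\]
that is, $t^2\alpha(1-\alpha)=1$. This proves $0<\alpha<1$ and the first formula in \eqref{eq:rho}. Eliminating $\beta$ from the pairings with $G$ and $D$ gives $p(p+q)-(pq-1)(a+1)=t^2\alpha=1+\rho$, which is the second formula.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Let $a=P/Q$ in lowest terms. By Lemma~\ref{lem:count}(ii) the class $F:=2QW$ is integral, and
\[
F^2=4PQ,\qquad D\cdot F=2(P+Q),\qquad W\cdot F=2P,\qquad k(F)=2PQ+P+Q.
\]
At $z=a$ exactly three monomials have weight $2P$, namely $x^{2P}$, $x^Py^Q$, and $y^{2Q}$. The number of monomials of smaller weight is $\frac12\bigl((2P+1)(2Q+1)-3\bigr)=k(F)-1$. Hence there is a two-dimensional space $U$ of sections of $F$ that contain no monomial of weight less than $2P$.

Let $G_+$ be the divisor of a nonzero element of $U$ with no $x^{2P}$ term, and let $G_-$ be the divisor of one with no $y^{2Q}$ term. A monomial of weight greater than $2P$ at $z=a$ has weight at least $2P+1/Q$. So when $\pm(z-a)$ is positive and small, we have $\nu_z(G_\pm)\geq P+Qz$, and
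\[
\mu_{G_\pm}(z)\geq\vol_b(a)\,\frac{a+z}{2a}>\vol_b(z).
\]
Let $M_\pm$ be the maximum of the functions $\mu_{G'}$ over the components $G'$ of $G_\pm$. It has finitely many linear pieces. For $z$ as above, Lemma~\ref{lem:upper}(iii) gives $c_b(z)\leq M_\pm(z)$. By Proposition~\ref{prop:perfect}, the maximum $M_\pm(z)>\vol_b(z)$ is attained by $D$ or by a perfect curve.

To the left of $a$ it is not attained by $D$, because of \eqref{eq:sign}. So $c_b=M_-$ there by Lemma~\ref{lem:lower}(i). If $a<6$, then both parts of Lemma~\ref{lem:lower} together give $c_b=M_+$ just to the right of $a$, and the proof is complete.

In any case $c_b$ is linear just to the left of $a$, so there is a last step, of type $(p,q)$ say. By \eqref{eq:rho}, $\rho$ is a positive rational root of $\rho^2-(t^2-2)\rho+1$. Hence $\rho=1$ and $t=2$, and then \eqref{eq:t} and \eqref{eq:rho} give
\[
6-a=\frac{q^2-1}{pq-1}\geq0.
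\]
It remains only to study $c_b$ to the right of $a$ when $a=6$.

\medskip
\noindent\textbf{The case $a=6$.} The only integral class with $F^2=24$ and $D\cdot F=14$ is $F=(5,1)$, so $b=1/5$. We will find an irreducible member of $U$ and adapt the coordinates to it.

Every curve $G'$ satisfies $\nu_6(G')\leq W\cdot G'$, by Proposition~\ref{prop:perfect}, Lemma~\ref{lem:lower}(i), \eqref{eq:sign}, and $O(b)=0$. Since $W\cdot F=12$, equality holds for every component of the divisor of a nonzero element of $U$, and this divisor has $\nu_6=12$. Taking the terms of weight $12$ therefore embeds $U$ as a plane in the space of quadratic forms in $x^6$ and $y$. The squares make up at most two lines of this plane. So we can choose an element of $U$ whose quadratic form has two distinct linear factors and is not a multiple of $x^6y$. Its divisor $G$ does not contain $D$.

By Lemma~\ref{lem:upper}(ii), each component $G'$ of $G$ satisfies $7\nu_6(G')\leq6\,D\cdot G'$. Summing with multiplicities gives $84$ on both sides, so each inequality is an equality. Thus $G'$ and $\frac1{12}\nu_6(G')F$ have the same products with the independent classes $W$ and $D$, and so they are the same class. Since $F$ is primitive, $G$ is reduced and irreducible.

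One of the two linear factors is a multiple of $y'=y-\gamma x^6$ for some $\gamma\in\C$. In the coordinates $(x,y')$, the equation of $G$ contains $x^6y'$ and possibly $y'^2$, and all its other monomials have weight at least $13$ at $z=6$. So in these coordinates $\nu_z(G)=z+6$ for $6\leq z\leq7$. Since $5(z+6)/24\geq\vol_{1/5}(z)$, Lemma~\ref{lem:upper}(iii) gives
\[
c_{1/5}(z)\leq\frac{5(z+6)}{24}\qquad\text{for }6\leq z\leq7.
\]
On this interval the weights less than $z+6$ are among the $19=k(F)$ entries $0,\dots,12,z,\dots,z+5$. So $N_F(z)\geq z+6$, and equality holds above by \eqref{eq:ech}.\qed

\section{Unobstructed irrational accumulation points have staircases}\label{s:exist}

We now prove Theorem~\ref{thm:C} for all $b$. Assume that $O(b)=0$ and that $a$ is irrational. By Lemma~\ref{lem:last} we may assume that there is a last step $G_0$, of type $(p_0,q_0)$. Let $t,\alpha,\beta,\rho$ be as in Lemma~\ref{lem:rho}. We will show that there is a staircase to the right of $a$.

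\subsection{Auxiliary results}

\begin{lemma}\label{lem:small}
We have $\rho<1$, that is, $\alpha<1/2$. Moreover $\rho a<1$ unless $(p_0,q_0)=(6,1)$, in which case $a>7$ and $\rho a<2$.
\end{lemma}

\begin{proof}
By \eqref{eq:rho} the number $\rho$ is irrational, so $t\geq3$. By \eqref{eq:t} we have $(p_0-3q_0)^2=t^2-8+8q_0^2\leq t^2q_0^2$, so $p_0/q_0\leq t+3\leq t^2-3$. By \eqref{eq:rho}, the inequality $a>p_0/q_0$ means $\rho<p_0/q_0$. Hence $1/\rho=t^2-2-\rho>1$. It follows that $1/\rho>t^2-3$, while
\begin{equation}\label{eq:abound}
a<\frac{p_0^2}{p_0q_0-1}\leq\frac{p_0}{q_0}+\frac2{q_0^2}\leq t+3+\frac2{q_0^2}.
\end{equation}
This gives $\rho a<1$ if $t\geq4$. If $t=3$, then $1/\rho=(7+3\sqrt5)/2>6.5$, so $\rho a<1$ when $q_0\geq2$. If $t=3$ and $q_0=1$, then $p_0=6$ and $a=(36-\rho)/5$ lies in $(7,7.2)$.
\end{proof}

\begin{lemma}\label{lem:steps}
There are numbers $z>a$, arbitrarily close to $a$, such that
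\begin{equation}\label{eq:peaks}
c_b(z)\geq\vol_b(a)\,\frac z{\alpha z+(1-\alpha)a}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the rank two lattice
\[
\Lambda=\left\{(C,p,q)\in H_2(X;\Z)\oplus\Z^2\,\middle|\,D\cdot C=p+q,\ \ G_0\cdot C=p_0q\right\}
\]
with the quadratic form $\Phi=C^2-pq$. We first find one solution of $\Phi=-1$.

The left endpoint of $I_{G_0}$ is the irrational number $(p_0/q_0)^2/a$. It lies in $(1,a)$, because $p_0/q_0<a<2p_0/q_0$ by \eqref{eq:abound}, and $a>4$. By Corollary~\ref{cor:cover} there is a perfect curve $G\neq G_0$, of type $(p,q)$ say, such that $I_G$ meets $I_{G_0}$. Put $K=\min(pq_0,p_0q)$, which is the maximum of $\nu_z(G)\nu_z(G_0)/z$ over $z>0$. Lemma~\ref{lem:upper}(ii) gives $G\cdot G_0\geq K$. For $z\in I_G\cap I_{G_0}$, \eqref{eq:hodge} gives
\[
(G+G_0)^2<\frac{\bigl(\nu_z(G)+\nu_z(G_0)\bigr)^2}z\leq pq+p_0q_0+2K,
\]
so $G\cdot G_0<K+1$ by \eqref{eq:dioph}. Thus $G\cdot G_0=K$. If $K=p_0q$, then $(G,p,q)$ lies in $\Lambda$ and has $\Phi=-1$. If $K=pq_0$, then the same is true of its shift $(pD-G,\,6p-q,\,p)$.

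The functions $q$ and $\eta=p-aq$ are coordinates on $\Lambda\otimes\R$. In these coordinates a vector is $q\,(W,a,1)+\eta\,(C_1,1,0)$, where $D\cdot C_1=1$ and $G_0\cdot C_1=0$. Since $W\cdot C_1=\alpha$, we obtain
\[
W\cdot C=aq+\alpha\eta\qquad\text{and}\qquad\Phi=\eta\,\bigl((2\alpha-1)q+C_1^2\,\eta\bigr).
\]
So $\Phi$ is an indefinite integral binary form with an irrational null line, and its discriminant is not a square. By the theory of Pell's equation, some automorphism of $\Lambda$ preserves $\Phi$ and multiplies $\eta$ by a constant in $(0,1)$. Starting from our solution or its negative, we get solutions of $\Phi=-1$ with $\eta\to0^+$. Because $2\alpha-1<0$, they have $q\to+\infty$ and $C/q\to W$. They are therefore eventually quasi-perfect, and $z=p/q$ tends to $a$ from above. Lemma~\ref{lem:lower}(i) gives $c_b(z)\geq p/(\om\cdot C)$, which is \eqref{eq:peaks}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

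Suppose for a contradiction that $c_b$ is differentiable on $(a,a+\eps)$. At $z=a$ the right side of \eqref{eq:peaks} equals $\vol_b(a)$, and its logarithmic derivative $(1-\alpha)/a$ exceeds the logarithmic derivative $1/(2a)$ of $\vol_b$. So $c_b>\vol_b$ at points of $(a,a+\eps)$ arbitrarily close to $a$. By Remark~\ref{rmk:finite}, $c_b$ is linear on every subinterval on which $c_b>\vol_b$. A linear function cannot exceed the concave function $\vol_b$ between two points where they agree. Hence $c_b>\vol_b$ on all of $(a,a+\eps)$, and $c_b$ is linear there.

By Remark~\ref{rmk:finite} again, there are an admissible class $C$ and integers $i,j\geq0$ such that $N_C(z)=i+jz$ on some subinterval of $(a,a+\eps)$, and
\[
c_b(z)=\frac{i+jz}{\om\cdot C}\qquad\text{on }[a,a+\eps).
\]
Comparing slopes at $a$ with \eqref{eq:peaks} gives $ja/(i+ja)\geq1-\alpha$, that is, $i\leq\rho a\,j$. In particular $j\geq1$. Comparing values at $a$ gives $W\cdot C=i+ja$. Expand $C$ in the rational basis $D,G_0$. Since $W\cdot D=a+1$ and $W\cdot G_0=p_0$, and $a$ is irrational, we find
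\begin{equation}\label{eq:expand}
C=jD+nG_0,\qquad\text{where }n=\frac{i-j}{p_0}.
\end{equation}

\medskip
\noindent\textbf{Case 1: $i<j$.} Then $c_b>\mu_D$ on $(a,a+\eps)$. By Corollary~\ref{cor:local}, the nonconstant linear function $c_b$ equals $qz/(\om\cdot G)$ there, for a perfect curve $G$ of type $(p,q)$ with $p/q>a$. So $W\cdot G=qa$, and as in \eqref{eq:expand} we get $G=qD-(q/p_0)G_0$. Pairing with $D$ gives
\[
\frac pq=6-\frac{q_0}{p_0}<6-\frac1a\leq a,
\]
where the last inequality follows from \eqref{eq:acc}. This is a contradiction.

\medskip
\noindent\textbf{Case 2: $i\geq j$.} Then $\rho a\geq1$. By Lemma~\ref{lem:small} we have $(p_0,q_0)=(6,1)$, $a>7$, and $i=j+6n$ with $0\leq n\leq j/6$. Since $G_0^2=5$ and $D\cdot G_0=7$, \eqref{eq:expand} gives
\[
2k(C)=8j^2+14jn+5n^2+8j+7n.
\]
Choose an irrational $z>7$ with $N_C(z)=i+jz$. Exactly $k(C)+1$ lattice points have weight at most $i+jz$. They include the points $(i',j-l)$ with $0\leq l\leq j$ and $0\leq i'\leq i+7l$, so
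\[
(j+1)(9j+12n+2)\leq2k(C)+2.
\]
This simplifies to $j^2+3j+5n\leq2jn+5n^2$, which is false for $j\geq1$ and $0\leq n\leq j/6$.

\medskip
So every interval $(a,a+\eps)$ contains a point where $c_b$ is not differentiable.\qed

\begin{thebibliography}{CGHMP}

\bibitem[BHM]{BHM} M.~Bertozzi, T.~Holm, E.~Maw, D.~McDuff, G.~Mwakyoma, A.~R.~Pires, and M.~Weiler, \emph{Infinite staircases for Hirzebruch surfaces}, in Research Directions in Symplectic and Contact Geometry and Topology, Springer, 2021. arXiv:2010.08567.

\bibitem[CG]{CG} D.~Cristofaro-Gardiner, \emph{Symplectic embeddings from concave toric domains into convex ones}, with an appendix by the author and K.~Choi, J. Differential Geom. 112 (2019), 199--232.

\bibitem[CGHMP]{CGHMP} D.~Cristofaro-Gardiner, T.~Holm, A.~Mandini, and A.~R.~Pires, \emph{On infinite staircases in toric symplectic four-manifolds}, J. Differential Geom. 129 (2025). arXiv:2004.13062.

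\bibitem[CGMM]{CGMM} D.~Cristofaro-Gardiner, N.~Magill, and D.~McDuff, \emph{Curvy points, the perimeter, and the complexity of convex toric domains}, arXiv:2506.23498.

\bibitem[DHKRS]{DHKRS} M.~Dumnicki, B.~Harbourne, A.~K\"uronya, J.~Ro\'e, and T.~Szemberg, \emph{Very general monomial valuations of $\mathbb P^2$ and a Nagata type conjecture}, Comm. Anal. Geom. 25 (2017), 125--161.

\bibitem[Ev]{Ev} J.~D.~Evans, \emph{Weighted Seshadri constants and ellipsoid embeddings}, arXiv:2605.27574.

\bibitem[Hu]{Hu} M.~Hutchings, \emph{Quantitative embedded contact homology}, J. Differential Geom. 88 (2011), 231--266.

\bibitem[Ko]{Ko} A.~G.~Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.

\bibitem[Ma1]{Ma1} N.~Magill, \emph{Unobstructed embeddings in Hirzebruch surfaces}, arXiv:2204.12460.

\bibitem[Ma2]{Ma2} N.~Magill, \emph{Quadrilateral mutations and symplectic embeddings}, arXiv:2606.12729.

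\bibitem[Ma3]{Ma3} N.~Magill, \emph{Full fillings at the accumulation point and triangular limits of almost toric diagrams}, arXiv:2611.10270.

\bibitem[MM]{MM} N.~Magill and D.~McDuff, \emph{Staircase symmetries in Hirzebruch surfaces}, Algebr. Geom. Topol. 23 (2023), 4235--4307.

\bibitem[MMW]{MMW} N.~Magill, D.~McDuff, and M.~Weiler, \emph{Staircase patterns in Hirzebruch surfaces}, Comment. Math. Helv. 99 (2024), 437--555.

\bibitem[MPW]{MPW} N.~Magill, A.~R.~Pires, and M.~Weiler, \emph{A classification of infinite staircases for Hirzebruch surfaces}, arXiv:2308.08065.

\bibitem[MSch]{MSch} D.~McDuff and F.~Schlenk, \emph{The embedding capacity of 4-dimensional symplectic ellipsoids}, Ann. of Math. 175 (2012), 1191--1282.

\bibitem[MSi1]{MSi1} D.~McDuff and K.~Siegel, \emph{Singular algebraic curves and infinite symplectic staircases}, arXiv:2404.14702.

\bibitem[MSi2]{MSi2} D.~McDuff and K.~Siegel, \emph{Sesquicuspidal curves, scattering diagrams, and symplectic nonsqueezing}, preprint, 2024.

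\bibitem[Mi]{Mi} J.~Milnor, \emph{Singular Points of Complex Hypersurfaces}, Annals of Mathematics Studies 61, Princeton University Press, 1968.

\bibitem[Or]{Or} S.~Yu.~Orevkov, \emph{On rational cuspidal curves. I. Sharp estimate for degree via multiplicities}, Math. Ann. 324 (2002), 657--673.

\bibitem[Wo]{Wo} B.~Wormleighton, \emph{Algebraic capacities}, Selecta Math. (N.S.) 28 (2022).

\end{thebibliography}

\end{document}
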